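\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\oc}[1]{\overline{[#1]}}

\begin{document}

\title{Greedy Colorings and Minimal Free Subflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short elementary proof of a theorem of Gao, Jackson,
and Seward: for every countably infinite group $G$ and every $k\geq 2$, each
nonempty open subset of $k^G$ contains a perfect set of pairwise orthogonal
minimal hyper aperiodic points. The proof iterates a single greedy step, in
which finite patches of $G$ are recolored one after another. It needs neither
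recognizable marker structures nor any form of the Lov\'asz Local Lemma. Its
only growth estimate is that $2^{m/2}$ eventually exceeds any constant multiple
of $m^6$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we reprove the central theorem of the memoir \cite{GJS2} of Gao,
Jackson, and Seward, which says that free minimal subflows are abundant in every
Bernoulli flow over a countably infinite group. In Section~\ref{sec:notions} we
fix terminology, and in Section~\ref{sec:history} we review the known
constructions of free subflows. The theorem is stated in
Section~\ref{sec:results}. In Section~\ref{sec:method} we describe the method
and what it owes to earlier work, and in Section~\ref{sec:outline} we outline
the rest of the paper.

\subsection{Basic notions}\label{sec:notions}

Throughout, $G$ is a countably infinite group with identity $1_G$, and $k\geq 2$
is an integer, which we identify with the set of \emph{colors}
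$\{0,\dots,k-1\}$. The \emph{Bernoulli flow} $k^G$ carries the product topology
and the action $(g\cdot x)(h)=x(g^{-1}h)$. Its closed invariant subsets are
called \emph{subflows}, and a subflow is \emph{free} if all of its points have
trivial stabilizer. We write $[x]$ for the orbit of $x$. Following \cite{GJS2},
we call $x$ \emph{hyper aperiodic}, or a \emph{$k$-coloring}, if $\oc{x}$ is
free, and we call $x$ \emph{minimal} if $\oc{y}=\oc{x}$ for all $y\in\oc{x}$.
Points $x$ and $y$ are \emph{orthogonal} if $\oc{x}\cap\oc{y}=\varnothing$.

\subsection{Existence of free subflows}\label{sec:history}

It is not obvious that hyper aperiodic points exist at all. After partial
results of Dranishnikov--Schroeder \cite{DS} and Glasner--Uspenskij \cite{GU},
they were constructed on every countable group by Gao, Jackson, and Seward
\cite{GJS1}. Aubrun, Barbieri, and Thomass\'e \cite{ABT} found a much shorter
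existence proof, based on the asymmetric Lov\'asz Local Lemma and compactness.
Rosenfeld \cite{R} replaced the Local Lemma in that proof by an inductive lower
bound on the number of admissible patterns. Bernshteyn \cite{B1} used the Local
Lemma, together with several notions of size for subflows, to find large free
minimal subflows inside any nonempty invariant open set. This implies that
minimal hyper aperiodic points are dense.

\subsection{Perfect sets of hyper aperiodic points}\label{sec:results}

The theorem of \cite{GJS2} goes beyond existence and density.

\begin{theorem}[{\cite[Theorem 1.4.1]{GJS2}}]\label{thm:main}
Every nonempty open set $U\subseteq k^G$ contains a nonempty perfect set whose
members are minimal, hyper aperiodic, and pairwise orthogonal.
\end{theorem}

The original proof runs through Chapters 5--7 of \cite{GJS2} and uses
blueprints, locally recognizable functions, membership tests, and the theory of
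$\Delta$-minimality. The perfect set of orthogonal points is not part of the
results of \cite{ABT,B1,R}. We prove the full statement from scratch.

Along the way we recover the existence assertion in the extension theorem
\cite[Theorem 1.4.5]{GJS2}. Call $S\subseteq G$ \emph{syndetic} if there is a
finite $K\subseteq G$ such that $gK$ meets $S$ for all $g\in G$.

\begin{theorem}[\cite{GJS2}]\label{thm:ext}
If $A\subseteq G$ and $G-A$ is syndetic, then every function $A\to k$ extends to
a hyper aperiodic point of $k^G$.
\end{theorem}

\subsection{The greedy method}\label{sec:method}

We build points by filling in partial functions, always leaving a syndetic set
of holes for later use. To keep an element $s$ out of all stabilizers, we select
widely spaced patches of $m$ holes each and color them in turn. A patch has
$2^m$ binary colorings, and only polynomially many conjugates $\gamma$ of
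$s^{\pm1}$ matter near it. So some coloring destroys the symmetry under all of
these $\gamma$.

This much is known. Playing exponential against polynomial growth is basic to
\cite{GJS2}, and a tree of partial functions with syndetic sets of holes appears
in \cite[Section 10.2]{GJS2}. Seward and Tucker-Drob \cite{ST} used a similar
induction to map free Borel actions into free subflows. Our closest predecessor
is Bernshteyn's proof of their theorem \cite[Section 4]{B2}, from which we take
the arrangement of patches so far apart that each requirement involves at most
two of them.

The difficulty is that a later patch may restore a symmetry which an earlier
patch destroyed. In \cite{GJS2,ST} this is handled by making the markers
recognizable from the coloring, and in \cite{B2} by a continuous version of the
Local Lemma. Our contribution consists of three observations. The first removes
this difficulty, and the other two supply minimality and orthogonality.

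\begin{enumerate}
\item If $\gamma$ moves a patch so that it meets a later patch, then
$\gamma^{-1}$ moves the later patch so that it meets the earlier one, and hence
no other. The later patch therefore destroys the symmetry permanently.
\item A partial function is itself a point of a Bernoulli flow, so after each
step we may replace it by a minimal point of its orbit closure. The limit is
then minimal for the same reason that a Toeplitz sequence \cite{JK} is.
\item Filling most holes of a minimal partial function with $0$, or most of them
with $1$, gives orthogonal results. They are told apart by the largest number of
$1$'s in a window. (Counts of $1$'s in windows are also used in
\cite[Section 10.2]{GJS2}, where they serve to recognize markers.)
\end{enumerate}

\subsection{Brief outline}\label{sec:outline}

Section~\ref{sec:prelim} contains two routine lemmas. The greedy step is carried
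out in Section~\ref{sec:greedy}, and in Section~\ref{sec:appl} we iterate it to
prove both theorems. Section~\ref{sec:questions} poses a question. No result
from the papers cited above is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Patterns and minimality}

We regard a partial function $p$ from $G$ to $k$ as a point of the Bernoulli
flow $(k\cup\{*\})^G$, and we call $g$ a \emph{hole} of $p$ if $p(g)=*$. The
symbol $*$ is not a color. Orbit closures and minimality of partial functions
refer to this larger flow. A \emph{pattern} is a function $u\colon A\to k$ with
$A\subseteq G$ finite. It \emph{occurs at $g$} in $p$ if $p(ga)=u(a)$ for all
$a\in A$, and it \emph{occurs syndetically} if the set of such $g$ is syndetic.
The following facts are classical.

\begin{lem}\label{lem:min}
Let $p$ be a partial function.
\begin{enumerate}
\item[\rm (i)] $\oc{p}$ contains a minimal point.
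\item[\rm (ii)] If $p$ is minimal, then every pattern occurring in $p$ occurs
syndetically.
\end{enumerate}
\end{lem}

\begin{proof}
(i). By compactness and Zorn's lemma, some nonempty subflow of $\oc{p}$ is
minimal under inclusion. Take any point of it.

(ii). A pattern $u$ which occurs in $p$ occurs in every point of $\oc{p}$. By
compactness there is a finite $K$ such that, in each point of $\oc{p}$, it
occurs at some element of $K$. Apply this to the points $g^{-1}\cdot p$.
\end{proof}

\subsection{Templates and their subflows}

\begin{definition}
A \emph{template} is a partial function whose set of holes is syndetic. For a
partial function $p$, let $X(p)$ be the set of all $x\in k^G$ such that for
every finite $A\subseteq G$
$$\exists g\in G\ \ \forall a\in A\ \ \ p(ga)\in\{x(a),*\}.$$
\end{definition}

\begin{lem}\label{lem:X}
Let $p$ be a template.
\begin{enumerate}
\item[\rm (i)] $X(p)$ is a subflow containing every $x\in k^G$ which extends
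$p$.
\item[\rm (ii)] If $q$ extends $p$, or if $q\in\oc{p}$, then
$X(q)\subseteq X(p)$.
\item[\rm (iii)] If a pattern $u$ occurs syndetically in $p$, then $u$ occurs in
every point of $X(p)$, and $\oc{p}$ contains a minimal template extending $u$.
\end{enumerate}
\end{lem}

\begin{proof}
Clauses (i) and (ii) are immediate from the definition. For (iii), let $A$ be
the domain of $u$, and choose a finite $K$ such that every $gK$ contains both a
hole of $p$ and a point at which $u$ occurs in $p$. The definition of $X(p)$,
applied to $KA$, gives the first assertion. The property for which $K$ was
chosen is closed and invariant, so it passes from $p$ to a minimal point of
$\oc{p}$. This point is a template, and some translate of it extends $u$.
\end{proof}

\section{The Greedy Construction}\label{sec:greedy}

This section is devoted to the proof of the following proposition.

\begin{prop}\label{prop:step}
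Let $p$ be a template, let $1_G\neq s\in G$, and let $E\subseteq G$ be finite.
Then there are templates $q_0$ and $q_1$ extending $p$ such that for $i=0,1$:
\begin{enumerate}
\item[\rm (a)] each set $gE$ contains at most one hole of $q_i$;
\item[\rm (b)] $s$ fixes no point of $X(q_i)$;
\item[\rm (c)] if $p$ is minimal, then $X(q_0)\cap X(q_1)=\varnothing$.
\end{enumerate}
\end{prop}

\subsection{Windows and patches}

Choose a finite $K\supseteq E\cup\{1_G\}$ such that every $gK$ contains a hole
of $p$, and choose an integer $m\geq 3$ with
\begin{equation}\label{eq:m}
4(6m|K|)^6<2^{m/2}.
\end{equation}
Since $G$ is infinite, there are $3m$ pairwise disjoint left translates of $K$,
one of which is $K$. Let $F$ consist of their elements and the inverses of their
elements. Then $K\subseteq F=F^{-1}$ and $|F|\leq 6m|K|$. We call the sets $gF$
\emph{windows}. Every window contains at least $3m$ holes of $p$.

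Let $d_0F^2,d_1F^2,\dots$ be a maximal family of pairwise disjoint left
translates of $F^2$. Every $gF^2$ meets one of them, so
\begin{equation}\label{eq:cover}
G=\bigcup_{j\in\N}d_jF^4.
\end{equation}
If $gF$ meets $d_jF$ then $g\in d_jF^2$, so
\begin{equation}\label{eq:sep}
\text{each window meets at most one of the sets } d_jF.
\end{equation}
Inside each $d_jF$ choose a hole $r_j$ of $p$ and a set $B_j$ of $m$ other holes
of $p$. We call the sets $B_j$ \emph{patches}.

Fix $i\in\{0,1\}$. Extend $p$ by giving the color $i$ to all of its holes except
the points $r_j$. We will obtain $q_i$ by recoloring $B_0,B_1,\dots$ in this
order, once each. The holes of $q_i$ will thus be exactly the points $r_j$. By
\eqref{eq:cover} every $gF^5$ contains one of them, and by \eqref{eq:sep} every
window contains at most one. So $q_i$ will be a template satisfying (a).

\subsection{Recoloring the patches}

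Say that $\gamma\in G$ is \emph{broken at $b$} if $b$ and $\gamma b$ are both
colored and their colors differ. Set
$$\Gamma_j=\{hs^{\pm1}h^{-1} : h\in d_jF^6\}.$$
At stage $j$ we recolor $B_j$ with the colors $0$ and $1$ so that, in the
resulting partial function,
\begin{equation}\label{eq:stage}
\text{every $\gamma\in\Gamma_j$ is broken at some point of $B_j$.}
\end{equation}

To see that this is possible, fix $\gamma\in\Gamma_j$. The arrows
$b\to\gamma b$ between points of $B_j$ divide $B_j$ into cycles and paths (a
path may be a single point). As $\gamma\neq1_G$, there are at most $m/2$ cycles.
Consider a recoloring for which $\gamma$ is broken at no point of $B_j$. It is
constant on each cycle and each path. If $b$ is the last point of a path, then
$\gamma b\notin B_j$, and the path must receive the present color of $\gamma b$,
unless $\gamma b$ is a hole. The exception applies to at most one path, since
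$\gamma B_j$ lies in a window. Hence at most $2^{m/2+1}$ recolorings fail for
$\gamma$. By \eqref{eq:m},
$$|\Gamma_j|\cdot2^{m/2+1}\leq4|F|^6\cdot2^{m/2}<2^m,$$
so one of the $2^m$ recolorings satisfies \eqref{eq:stage}. This completes the
definition of $q_i$.

\subsection{Aperiodicity}

Let $g\in G$ and $\gamma=gsg^{-1}$. We claim that in $q_i$ the element $\gamma$
is broken at some point of $gF^7$. By \eqref{eq:cover} there is $j$ with
$g\in d_jF^4$.

\underline{Case 1}: $\gamma B_j$ meets no patch $B_\ell$ with $\ell>j$. Since
$\gamma\in\Gamma_j$, at stage $j$ we broke $\gamma$ at some
$b\in B_j\subseteq gF^5$. Neither $b$ nor $\gamma b$ is recolored afterwards.

\underline{Case 2}: $\gamma B_j$ meets $B_\ell$ for some $\ell>j$. Then
$\gamma d_j\in d_\ell F^2$, so
$$gs=\gamma g\in\gamma d_jF^4\subseteq d_\ell F^6.$$
Hence $\gamma^{-1}=(gs)s^{-1}(gs)^{-1}\in\Gamma_\ell$, and at stage $\ell$ we
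broke $\gamma^{-1}$ at some $b\in B_\ell$. The window $\gamma^{-1}d_\ell F$
meets $B_j$, so by \eqref{eq:sep} it meets no other patch. As $j<\ell$, neither
$b$ nor $\gamma^{-1}b$ is recolored after stage $\ell$. Thus in $q_i$ the
element $\gamma$ is broken at
$\gamma^{-1}b\in\gamma^{-1}d_\ell F\subseteq gF^7$.

This proves the claim. In other words, for every $g\in G$ there is $t\in F^7$
such that $q_i(gt)$ and $q_i(gst)$ are distinct colors. Given $x\in X(q_i)$,
apply the definition of $X(q_i)$ to $F^7\cup sF^7$. We obtain $t$ with
$x(st)\neq x(t)=(s\cdot x)(st)$, which proves (b).

\subsection{Orthogonality}

Suppose that $p$ is minimal, and let $M$ be the largest number of $1$'s that $p$
has in a window. By clause (ii) of Lemma~\ref{lem:min} there is a finite $L$
such that, for every $g\in G$, one of the windows $gtF$ with $t\in L$ contains
$M$ points where $p$ equals $1$.

By \eqref{eq:sep}, a window contains at most $m+1$ points of
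$\bigcup_j(B_j\cup\{r_j\})$, and all other holes of $p$ have the color $i$ in
$q_i$. So every window has at most $M+m+1$ points where $q_0$ equals $1$ or $*$.
Therefore each $x\in X(q_0)$ has at most $M+m+1$ ones in every window. On the
other hand, for every $g$ one of the windows $gtF$ with $t\in L$ has at least
$$M+3m-(m+1)>M+m+1$$
points where $q_1$ equals $1$. Applying the definition of $X(q_1)$ to $LF$, we
see that each $x\in X(q_1)$ has more than $M+m+1$ ones in some window. This
proves (c) and completes the proof of Proposition~\ref{prop:step}. \qed

\section{Applications of the Greedy Construction}\label{sec:appl}

Fix an enumeration $s_0,s_1,\dots$ of $G-\{1_G\}$.

\subsection{Extending partial functions to $k$-colorings}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
The given function is a template $p_0$. By Proposition~\ref{prop:step} there are
templates $p_1,p_2,\dots$ such that $p_{n+1}$ extends $p_n$ and $s_n$ fixes no
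point of $X(p_{n+1})$. Let $x\in k^G$ extend all of them. Then
$\oc{x}\subseteq X(p_{n+1})$ for all $n$, so $\oc{x}$ is free.
\end{proof}

\subsection{Perfect sets of minimal $k$-colorings}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a pattern $u\colon A_0\to k$ all of whose extensions to $G$ lie in $U$.
Enumerate $G$ as $a_0,a_1,\dots$ and set $A_{n+1}=A_n\cup\{a_n\}$. We construct
minimal templates $p_\sigma$, for finite binary sequences $\sigma$, such that
$p_\varnothing$ extends $u$ and, for $\sigma$ of length $n$:
\begin{enumerate}
\item[(1)] $p_\sigma$ has no hole in $A_n$, and $p_{\sigma0}$ and $p_{\sigma1}$
agree with $p_\sigma$ on $A_n$;
\item[(2)] $X(p_{\sigma0})$ and $X(p_{\sigma1})$ are disjoint subsets of
$X(p_\sigma)$, and $s_n$ fixes no point of either.
\end{enumerate}

To begin, pick $c\notin A_0$, and let $D\subseteq G$ be maximal such that the
sets $d(A_0\cup\{c\})$, $d\in D$, are pairwise disjoint. By maximality $D$ is
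syndetic, and hence so is $Dc$. Place a copy of $u$ at every $d\in D$ and leave
holes elsewhere. The result has holes on $Dc$, so it is a template in which $u$
occurs syndetically. Clause (iii) of Lemma~\ref{lem:X} provides $p_\varnothing$.

Suppose that $p_\sigma$ has been defined and that $\sigma$ has length $n$. The
pattern $v=p_\sigma\res A_n$ occurs syndetically in $p_\sigma$, so it occurs at
some $g\neq1_G$. Apply Proposition~\ref{prop:step} to $p_\sigma$, $s_n$, and
$E=\{a_n,ga_n\}$ to get $q_0$ and $q_1$, and fix $i\in\{0,1\}$. The pattern
$p_\sigma\res(A_n\cup gA_n)$ occurs syndetically in $p_\sigma$, and hence in
$q_i$. By clause (iii) of Lemma~\ref{lem:X}, it is extended by a minimal
template $q\in\oc{q_i}$. Both $q$ and $g^{-1}\cdot q$ extend $v$. Property (a)
passes from $q_i$ to $q$, so at most one of $a_n$ and $ga_n$ is a hole of $q$.
Thus one of $q$ and $g^{-1}\cdot q$ has no hole in $A_{n+1}$, and we take it to
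be $p_{\sigma i}$. Clause (ii) of Lemma~\ref{lem:X} gives
$X(p_{\sigma i})\subseteq X(q_i)\subseteq X(p_\sigma)$, so (2) follows from (b)
and (c). This completes the construction.

For $\tau\in2^\N$, let $x_\tau\in U$ be the point which agrees with
$p_{\tau\res n}$ on $A_n$ for every $n$. It is well defined by (1), and it
depends continuously on $\tau$. For $\ell\geq n$, filling the holes of
$p_{\tau\res\ell}$ with $0$ gives a point of
$X(p_{\tau\res\ell})\subseteq X(p_{\tau\res n})$, and these points converge to
$x_\tau$ as $\ell\to\infty$. Therefore
$$\oc{x_\tau}\subseteq X(p_{\tau\res n})\quad\text{for all } n\in\N.$$
By (2), the points $x_\tau$ are hyper aperiodic and pairwise orthogonal.

Finally, let $y\in\oc{x_\tau}$. For each $n$ the pattern $x_\tau\res A_n$ occurs
syndetically in the minimal template $p_{\tau\res n}$, so it occurs in $y$ by
clause (iii) of Lemma~\ref{lem:X}. Hence $x_\tau\in\oc{y}$, and $x_\tau$ is
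minimal. The set $\{x_\tau:\tau\in2^\N\}\subseteq U$ is a continuous injective
image of $2^\N$, so it is perfect.
\end{proof}

\section{Further Questions}\label{sec:questions}

Gao, Jackson, and Seward conjecture in \cite[Section 1.4]{GJS2} that a partial
function $p$ extends to a hyper aperiodic point whenever all points of
$\oc{p}\cap k^G$ have trivial stabilizer. Theorem~\ref{thm:ext} is the case in
which $\oc{p}\cap k^G$ is empty. Our construction does not reach further as it
stands, because \eqref{eq:m} depends on finding $m$ holes in every translate of
a set of size $O(m)$.

\begin{problem}
Can greedy recoloring be adapted to partial functions which satisfy the
hypothesis of this conjecture but whose holes are not syndetic?
\end{problem}

\end{document}
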